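\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\e}{{\bf e}}
\newcommand{\p}{{\bf p}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\G}{{\bf G}}
\newcommand{\h}{{\bf h}}
\newcommand{\n}{{\bf n}}
\newcommand{\w}{{\bf w}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bphi}{{\boldsymbol\phi}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\dd}{{\rm d}}
\newcommand{\head}[1]{\vskip 20pt\centerline{\bf #1}\nobreak\vskip 5pt}
\newcommand{\subhead}[1]{\vskip 10pt\noindent{\bf #1}\par\nobreak\vskip 5pt}

\begin{document}

\centerline{\LARGE Focusing of rigid quasi-spherical particles}
\vskip 4pt
\centerline{\LARGE in viscous duct flows}
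\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}
The transverse migration of a rigid, neutrally buoyant particle in Poiseuille flow is studied at zero Reynolds number. It is proved that there are convex particles, arbitrarily close to a sphere, which cross the streamlines and are captured at the centre of the flow. The same particle does so in a plane channel, in a circular pipe, and in any duct whose velocity profile has a single, non-degenerate critical point. The fraction of initial positions and orientations for which capture fails tends to zero with the ratio of particle size to duct size. The walls and all three rotational degrees of freedom are taken into account, and the limiting law of migration is obtained. Thus deformability, which had been argued to be necessary for this behavior, is not required. The shapes are obtained by an existence argument.

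\vskip 15pt
\noindent PACS numbers: 47.15.G-, 47.55.Kf

\head{I. Introduction}
Whether a suspended particle remains on its streamline is a basic question in suspension rheology, in the study of blood flow and in the design of microfluidic devices. For a rigid sphere in a straight duct, the reversibility of Stokes flow forbids any transverse drift. Migration towards a preferred position is therefore usually attributed to inertia, to non-Newtonian stresses or to deformation of the particle \cite{ho74,chan79,leal80}.

Olla \cite{olla98} examined how much can be achieved by shape alone in a plane channel. He considered particles with two planes of symmetry, one of which coincides with the shear plane. He found that a fore-aft asymmetric particle is attracted to the axis if it starts in a layer around it, which for a quasi-spherical shape is thinner than the particle itself. Elsewhere the motion is periodic. Appealing to reversibility, he extended the absence of a mean drift to generic rigid shapes, and concluded that migration to the axis from arbitrary initial positions requires a deformable particle. In two recent planar models of Poiseuille flow, focusing is likewise obtained with an additional ingredient, either an orienting field \cite{gomes26} or self-propulsion with an intrinsic spin \cite{wang26}.

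Some rigid shapes are nevertheless known to migrate. Bretherton \cite{bretherton62} described extreme bodies which settle into one of two orientations, and move accordingly to the walls or to the centre of the flow. Suitably shaped rings \cite{borker18} and other bodies of low symmetry \cite{thorp19,roggeveen22} can drift along the gradient of a simple shear. In that flow the drift has no preferred sign, since a half turn about the vorticity maps each trajectory into one drifting the opposite way. Helices drift along the vorticity \cite{marcos09}. The closest precedent of the present work is that of Uspal, Eral and Doyle \cite{uspal13}, who showed, by experiment and with a quasi-two-dimensional model, that asymmetric dumbbells focus in a Hele-Shaw channel. Their mechanism relies on strong confinement, which keeps the particle in a plane and makes it lag the fluid.

It will be shown here that a rigid particle can be focused while rotating freely in three dimensions, in a duct much wider than itself, and with a shape as close to spherical as desired. Any starting point off the axis and the walls, and any direction of the particle axis but one, lead to capture when the duct is wide enough. No earlier example of this behavior appears to be known. The particle lies outside the symmetry class analyzed in \cite{olla98}; it is the extension of that analysis to all rigid shapes which fails.

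The approach is to choose first a law of motion that produces focusing, and then to prove that some shape obeys it. One ingredient of the law is the coupling to strain found by Ishimoto \cite{ishimoto20} for helicoidal bodies. Symmetry determines which couplings are allowed \cite{moreau26}, but not which values they take, and first order perturbation theory around the sphere reaches only a few of them. The perturbation will therefore be carried out around a nearby icosahedral body, which moves like a sphere but whose couplings can all be varied independently. This body is found by analytic continuation from a very different shape, a device used for eigenfunctions of the Laplacian in \cite{privat10}.

In section II the resistance problem will be reviewed, and in section III shapes with the required law of motion will be obtained. Section IV contains the equations of motion in a duct and the analysis of two limiting cases. The focusing result will be stated and proved in section V, and its limitations discussed in section VI. An auxiliary construction and the estimate of wall effects are given in the appendices.

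\head{II. Review of the resistance problem}
The viscosity $\mu$ and the reference radius $R$ of the particle are set equal to one. Inertia and Brownian motion are neglected. Standard existence and regularity results for the Stokes equations will be used freely \cite{galdi}.

Let $B$ be a bounded body, or a finite union of bodies, with smooth boundary, connected exterior, and normal $\n$ pointing into the fluid. Let $\cP$ be the space of Stokes flows which are polynomials of degree at most three; it contains the rigid motions. For $\bphi\in\cP$, indicate with $\bphi^B$ the flow past $B$ held fixed. Thus $\bphi^B=0$ in $B$, and $\bv_\phi=\bphi-\bphi^B$ decays at infinity. If $\bv$ is solenoidal, decays, and has finite Dirichlet integral, integration by parts gives
$$
\int_{\mathbb R^3}\nabla\bv_\phi:\nabla\bv\,\dd^3x=\int_{\partial B}\bv\cdot{\bf S}(\bphi^B)\n\,\dd A,
\eqno(2.1)
$$
where ${\bf S}$ is the stress in the fluid. In particular, $\bv_\phi$ minimizes the Dirichlet integral among such fields equal to $\bphi$ in $B$. Forces, torques and higher force moments \cite{brenner64,moreau26} are collected in the symmetric positive definite form
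$$
\cR_B(\bphi,\bpsi)=\int_{\partial B}\bpsi\cdot{\bf S}(\bphi^B)\n\,\dd A
=\int_{\mathbb R^3}\nabla\bv_\phi:\nabla\bv_\psi\,\dd^3x .
\eqno(2.2)
$$
A freely suspended particle takes the rigid motion $\cM\bphi={\bf U}+{\bf\Omega}\times\x$ for which the relative flow $\bphi-\cM\bphi$ exerts no force or torque. Hence $\cM$ is the projection on the rigid motions which is orthogonal with respect to $\cR_B$.

If $B\subset B'$, Eqn. (2.1) for the two bodies gives
$$
\cR_{B'}(\bphi,\bpsi)-\cR_B(\bphi,\bpsi)=\int_{\partial B'}\bpsi^B\cdot{\bf S}(\bphi^{B'})\n\,\dd A .
$$
On a no-slip surface, the normal derivative of the velocity is tangential and equals the tangential stress. A small normal displacement $s$ of the boundary therefore produces the first variation
$$
\delta\cR(\bphi,\bpsi)=\int_{\partial B}s\;\partial_n\bphi^B\cdot\partial_n\bpsi^B\,\dd A,
\eqno(2.3)
$$
a formula well known in the case of rigid motions \cite{pironneau73,moreau22}. The body will be called {\it regular} if these variations fill the whole space of symmetric forms on $\cP$. Given a basis $\bphi_i$ of $\cP$, this means that the only symmetric matrix $c$ such that
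$$
\sum_{ij}c_{ij}\,\partial_n\bphi_i^B\cdot\partial_n\bphi_j^B=0\quad{\rm on}\ \partial B
\eqno(2.4)
$$
is $c=0$. The sphere is not regular: for instance, the tangential stresses due to translation along an axis and to rotation about it are everywhere orthogonal.

The dependence on shape is analytic, in the following sense. Write $B=\Theta(B_0)$, where $B_0$ is the unit ball and $\Theta$ is a $C^k$ diffeomorphism, $k\ge3$, equal to the identity outside a fixed large ball. The substitution $\bv\circ\Theta=(\det D\Theta)^{-1}D\Theta\,\hat\bv$ preserves incompressibility. It turns the Dirichlet integral into a coercive quadratic form in $\hat\bv$, analytic in $\Theta$, and it prescribes $\hat\bv$ in $B_0$ as a polynomial in $\Theta$ and $D\Theta$. The minimizer, and with it $\cR_B$, is then a real analytic function of $\Theta$.

\head{III. Quasi-spherical particles with a prescribed law of motion}
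Let $\p$ be a unit vector fixed in the particle. The law to be realized is
$$
\begin{cases}
{\bf U}=\bphi+c_0\nabla^2\bphi+\beta\,{\bf a}\times\p,\\[2pt]
{\bf\Omega}=\frac12\nabla\times\bphi+b\,(\p\times{\bf E}\p+{\bf E}\p)+\epsilon\,({\bf a}+\p\times{\bf a}).
\end{cases}
\eqno(3.1)
$$
Here ${\bf E}$ is the rate of strain, ${\bf a}=-\nabla^2\bphi$ is minus the pressure gradient, and all fields are evaluated at the particle centre $\x=0$. Fax\'en's laws correspond to $c_0=1/6$ and $b=\beta=\epsilon=0$. The value of $c_0$ will play no role. The precise statement is the following.

\vskip 5pt
{\it Given $k\ge3$ and $\gamma>0$, for all sufficiently small $b$, $\beta$ and $\epsilon$ there is a particle with surface $|\x|=1+f(\hat\x)$ which obeys Eqn. (3.1) exactly, in unbounded fluid, for every $\bphi\in\cP$. The function $f$ is a finite sum of spherical harmonics, is invariant under the half turn about $\p$, and satisfies $\|f\|_{C^k}<\gamma$.}
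\vskip 5pt

For small $\gamma$ such a particle is strictly convex. To prove the statement, let $\Gamma$ be the full symmetry group of the icosahedron, inversion included. The diffeomorphisms of section II which commute with $\Gamma$ form an open set in an affine Banach space. Let ${\cal E}$ be the connected component of the identity. It is shown in Appendix A that $\Theta_1(B_0)$ is regular for some $\Theta_1\in{\cal E}$.

One can then fix perturbations of $\Theta$, not required to be symmetric, whose first variations of $\cR$ at $\Theta_1$ are a basis of the symmetric forms. The determinant of these variations is analytic on ${\cal E}$ and is not identically zero. It cannot vanish on an open set, so there are regular $\Gamma$-symmetric bodies arbitrarily close to the sphere. Regularity is an open condition. Hence one of them can be taken in the form $|\x|\le1+f_0(\hat\x)$, with $f_0$ a finite sum of spherical harmonics and $\|f_0\|_{C^k}<\gamma/2$.

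Let $\cR_0$ and $\cM_0$ refer to this body. The map $\cM_0$ consists of tensors of rank at most five which are invariant under the icosahedral rotations. There are no icosahedral harmonics with $1\le l\le5$, so these tensors are isotropic. By inversion symmetry, ${\bf U}$ involves only derivatives of $\bphi$ of even order, and ${\bf\Omega}$ only those of odd order. Moreover $\nabla\cdot\bphi=0$, $\nabla\times\nabla^2\bphi=0$, and $\cM_0$ is the identity on rigid motions. It follows that $\cM_0$ is given by Eqn. (3.1) with $b=\beta=\epsilon=0$ and some $c_0$.

Take now $\p$ along a two-fold axis of the icosahedron, and let $\cM$ be the map defined by Eqn. (3.1) with the same $c_0$. This is again a projection on the rigid motions. Put
$$
\cR(\bphi,\bpsi)=\cR_0(J\bphi,J\bpsi),\qquad J=1+\cM-\cM_0 .
\eqno(3.2)
$$
The operator $J$ fixes rigid motions, and $J(1-\cM)=1-\cM_0$. Thus $\cM$ is the orthogonal projection associated with $\cR$, and it is enough to find a body with resistance $\cR$.

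This form is invariant under the half turn about $\p$, and tends to $\cR_0$ as $b,\beta,\epsilon\to0$. By regularity, each invariant form is the first variation at $f_0$ produced by some perturbation of $f$, which can be made invariant by averaging over the half turn. By density, there is a finite dimensional space of invariant sums of spherical harmonics which the first variation maps isomorphically onto the invariant forms. The inverse function theorem on this space gives the required $f$.

\head{IV. Equations of motion in a duct}
Consider a straight duct along the unit vector $\e$, with cross section $L\Sigma$. Here $\Sigma$ is a bounded Lipschitz domain or, for the plane channel, an interval. Velocities are measured in units of $R^2|\nabla P|/\mu$, with $P$ the undisturbed pressure. The undisturbed flow is then $u\e$, where
$$
u(\x)=L^2u_1(\x_\perp/L),\qquad\nabla^2u_1=-1\ \ {\rm in}\ \Sigma,\qquad u_1=0\ \ {\rm on}\ \partial\Sigma .
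\eqno(4.1)
$$
Its vorticity is $\bom=\nabla u\times\e$. The duct will be called {\it admissible} if the only critical point of $u_1$ in $\Sigma$ is a non-degenerate maximum. The plane channel and the circular and elliptical pipes are admissible. So is every smooth convex cross section with positive boundary curvature \cite{makar71}.

Indicate with $\X$ the transverse position of the particle centre, and with $\X_*$ the point where $u=u_{\max}$. In the plane channel, only the component of $\X$ and of its velocity across the gap is retained. Take $b,\beta,\epsilon>0$ and define
$$
\tau=\epsilon t,\quad\Y=\frac{\X-\X_*}{2\epsilon},\quad
D=\frac{u_{\max}-u(\X)}{4\epsilon^2},\quad\G=-\nabla_YD=\frac{\nabla u}{2\epsilon},\quad
\h=\G\times\e,\quad\nu=\frac{\beta}{2\epsilon^2}.
\eqno(4.2)
$$
Write $G=|\G|$ and use hats for unit vectors, so that $\hat\h=\hat\bom$. With a prime for $\dd/\dd\tau$, Eqn. (3.1) and $\dot\p={\bf\Omega}\times\p$ give
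$$
\begin{cases}
\Y'=\nu\,\e\times\p+{\bf r}_Y,\\
\p'=V+{\bf r}_p,
\end{cases}
\qquad V=(\h+\e)\times\p+\e-(\e\cdot\p)\p+bGV_1 .
\eqno(4.3)
$$
In the components $p_1=\p\cdot\e$, $p_2=\p\cdot\hat\G$, $p_3=\p\cdot\hat\h$, one has $V=G(V_0+bV_1)+V_2$, with
$$
\begin{aligned}
V_0&=[\,p_2,\ -p_1,\ 0\,],\\
V_1&=[\,p_2-2p_1^2p_2-p_1p_3,\ \ p_1-2p_1p_2^2+p_2p_3,\ \ p_1^2-p_2^2-2p_1p_2p_3\,],\\
V_2&=[\,1-p_1^2,\ \ p_3-p_1p_2,\ \ -p_2-p_1p_3\,].
\end{aligned}
\eqno(4.4)
$$
The same symbols will denote the derivatives along these fields at fixed $\G$.

The remainders ${\bf r}_Y$ and ${\bf r}_p$ make Eqn. (4.3) exact. They contain the effect of the walls and of the terms of $u$ beyond the cubic ones, and they depend on the full orientation of the particle. Fix $\delta>0$ and consider the region $u\ge\delta u_{\max}/2$. From now on, $C$ stands for absolute constants, and $K$ for constants which may depend on the particle, on $\Sigma$ and on $\delta$, but not on $L$. By admissibility and scaling, the quantities $\sqrt D$, $G$ and $|\Y|$ are within a factor $K$ of each other in this region, and are at most $KL$. It is shown in Appendix B that, for large $L$,
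$$
r\equiv|{\bf r}_Y|+(1+G)|{\bf r}_p|\le K(1+G)L^{-2}\le KL^{-1}.
\eqno(4.5)
$$
If $\Sigma$ has a centre of symmetry, one has in addition
$$
r\le KL^{-2}(G+|\p-\e|)\qquad{\rm for}\ G\le1 .
\eqno(4.6)
$$

The motion of $\p$ at fixed $\G$ has two limits which can be treated exactly. The first is that of strong shear, in which $V/G$ reduces to $V_0+bV_1$. This is Jeffery's equation \cite{jeffery22} with the helicoidal term of Ishimoto \cite{ishimoto20}, whose tendency to turn the axis towards the vorticity is known from that work. The bound needed here comes from the function
$$
H=\frac{p_3+bp_1p_2}{\sqrt N},\qquad N=1+b(p_2^2-p_1^2).
\eqno(4.7)
$$
With $q=p_1^2+p_2^2=1-p_3^2$, Eqn. (4.4) gives
$$
\begin{aligned}
(V_0+bV_1)(p_3+bp_1p_2)&=-2bp_1p_2p_3+b^2(q-4p_1^2p_2^2),\\
(V_0+bV_1)N&=-4bp_1p_2N+2b^2p_3q .
\end{aligned}
$$
Since $|p_1p_2|\le q/2$, it follows for $b\le1/20$ that
$$
(V_0+bV_1)H=\frac{b^2}{\sqrt N}\Big[\frac qN\big(q+b(p_2^2-p_1^2)-bp_1p_2p_3\big)-2p_1^2p_2^2\Big]
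\ge\frac{b^2}{4}(1-p_3^2)^2 .
\eqno(4.8)
$$
In particular, the extrema of $H$ can only lie at $\p=\pm\hat\h$, where $H=\pm1$. Elsewhere $|H|<1$.

The second limit is $b=0$. The equation $\p'=V$ then has the same form as that of a dipolar sphere in an external field and a shear flow, whose solution is classical \cite{hall69,brenner70}. Define $\sigma\in(0,1]$ and two unit vectors $\p_\pm$ by
$$
\sigma^2G^2=1-\sigma^4,\qquad\p_\pm=\pm\sigma\e+\frac{\pm\sigma\h-\sigma^2\G}{1+\sigma^2}.
\eqno(4.9)
$$
Substitution shows that $(\h+\e)\times\p_\pm+\e=\pm\sigma\p_\pm$. Therefore, at fixed $\G$ and for $b=0$,
$$
(1-\p\cdot\p_\pm)'=-(\e\cdot\p\pm\sigma)(1-\p\cdot\p_\pm).
\eqno(4.10)
$$
It is convenient to measure the misalignment by
$$
z=\frac{|\p-\p_+|}{|\p-\p_-|},\qquad
\zeta=\frac{1-z^2}{1+z^2}=\frac{\p\cdot(\p_+-\p_-)}{2-\p\cdot(\p_++\p_-)} .
$$
In this limit, Eqn. (4.10) gives
$$
z'=-\sigma z,\qquad\zeta'=\sigma(1-\zeta^2),
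\eqno(4.11)
$$
so that $\p_+$ attracts every direction except $\p_-$. From Eqn. (4.9) one finds $|\partial\sigma/\partial\G|\le\sigma^2$, and
$$
\frac{1+G}{2}\le\frac1\sigma\le1+G,\qquad|\p_++\p_-|\le1,\qquad
\Big|\frac{\partial\p_\pm}{\partial\G}\Big|\le C\sigma,\qquad|\p-\e|\le CG+2z .
\eqno(4.12)
$$
The last bound uses $|\p-\p_+|\le2z$, together with $\p_+=\e$ at $G=0$.

\head{V. Migration to the centre of the flow}
\subhead{A. Geometrical picture}
Each coefficient in Eqn. (3.1) has its own task. Far from the centre, the terms in $b$ turn $\p$ along the vorticity, and the particle spins about its axis. The term in $\beta$ then gives a lift $\beta\,\e\times\hat\bom=\beta\nabla u/|\nabla u|$, which points towards faster fluid on every side of the duct. Near the centre the shear is too weak to hold the orientation. There the terms in $\epsilon$ take over, and guide $\p$ along $\p_+$ from $\hat\bom$ to $\e$. This picture leads to the main result, which refers to the exact Stokes problem with no-slip walls.

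\vskip 5pt
{\it There is an absolute constant $b_0>0$ such that every particle of section III with $0<b,\nu\le b_0$ and $\epsilon>0$ has the following property. For each admissible duct and each $\delta\in(0,1/2)$, there are constants $L_0$ and $K$ such that, if $L\ge L_0$ and initially
$$
\delta\le u(\X)/u_{\max}\le1-\delta,\qquad|\p+\hat\bom|\ge\delta,
\eqno(5.1)
$$
then the particle remains for all $t>0$ in the region $u\ge\delta u_{\max}/2$, and:
\begin{enumerate}
\item[\rm i.] For $t\ge K/L$, and as long as $u\le(1-\delta)u_{\max}$,
$$
\Big|\dot\X-\beta\frac{\nabla u}{|\nabla u|}\Big|\le\delta\beta .
\eqno(5.2)
$$
\item[\rm ii.] For $t\ge KL$,
$$
|\X-\X_*|+|\p-\e|\le K\exp[-(t-KL)/K]+KL^{-2}.
\eqno(5.3)
$$
\item[\rm iii.] If the cross section has a centre of symmetry, as in the plane channel and the circular pipe, the term $KL^{-2}$ is absent, and the particle converges to the centre.
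\end{enumerate}}

The particle depends neither on the duct nor on $\delta$. The initial conditions excluded by Eqn. (5.1) have a relative measure which vanishes with $\delta$. For a particle released with uniformly random position and orientation, the probability of capture therefore tends to one as $R/L\to0$. Restoring dimensions, the limiting migration velocity is
$$
\dot\X=\beta\,\frac{R^2|\nabla P|}{\mu}\,\frac{\nabla u}{|\nabla u|}.
\eqno(5.4)
$$
Its magnitude is $2\beta u_{\max}(R/L)^2$ in a channel of half width $L$, and twice as much in a pipe of radius $L$.

There is no conflict with reversibility. If the flow is reversed during the migration, the particle does retrace its path. However, $\bom$ has changed sign, so that $\p$ now lies close to the unstable direction $-\hat\bom$. This also shows that Eqn. (5.2) cannot hold for all initial orientations.

\subhead{B. Analytical results}
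The proof is in three steps. The axis first aligns with the vorticity, it then stays close to $\p_+$ at all shear rates, and this forces $D$ to decrease. All estimates are made in the region $u\ge\delta u_{\max}/2$, which will be shown not to be left. The duct is taken so wide that $r\le\nu/20$.

\vskip 5pt
{\it Initial alignment.} As long as $u\le(1-\delta)u_{\max}$, one has $G\ge L/K$. The contributions to $H'$ from $V_2$, from ${\bf r}_p$ and from the rotation of $\hat\G$ are bounded. Hence, from Eqn. (4.8),
$$
H'\ge\tfrac14b^2G(1-p_3^2)^2-K .
\eqno(5.5)
$$
Choose $\eta>0$ so small that Eqn. (5.1) implies $H\ge-1+\eta$, and that $H\ge1-\eta$ implies $|\p-\hat\h|\le\min(\delta/2,1/30)$. On the set $|H|\le1-\eta$, the quantity $1-p_3^2$ is bounded away from zero, so that $H'\ge L/K$ for large $L$. Thus $H\ge1-\eta$ after a time at most $K/L$, during which $\Y$ changes by at most $K/L$. The inequality $H\ge1-\eta$ then persists while $u\le(1-\delta)u_{\max}$.

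Since $\e\times\hat\h=\hat\G$, Eqns. (4.3) and (4.5) give Eqn. (5.2). Since $\p_\pm=\pm\hat\h+O(1/G)$, one has also $z<1/30$ at the end of the transient.

\vskip 5pt
{\it Persistence of the alignment.} Neither $H$ nor $\zeta$ is sufficient here, because the two aligning mechanisms are of comparable strength when $G\sim1/b$. They can, however, be combined. For $G\ge1$, Eqn. (4.9) gives
$$
\zeta=p_3+G^{-1}(p_1-p_2p_3)+O(G^{-2}),
\eqno(5.6)
$$
and this expansion can be differentiated with respect to $\p$. The interference between the two mechanisms is described by
$$
F=bV_1(p_1-p_2p_3)+V_2(H-p_3),
$$
which is $O(b)$ together with its derivatives. Under the half turn $(p_1,p_2)\to(-p_1,-p_2)$, the functions $H$ and $p_3$ and the field $V_1$ are invariant, while $V_2$ and $p_1-p_2p_3$ change sign. Hence $F$ changes sign. The flow $\exp(sV_0)$ is a rotation by the angle $s$ about $\hat\h$, so the function
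$$
\chi=\frac12\int_0^\pi F\circ\exp(sV_0)\,\dd s
$$
is $O(b)$ and satisfies $V_0\chi=-F$.

Let $\kappa(G)$ be a smooth function with values in $[0,1]$, equal to $0$ for $G\le1$ and to $1$ for $G\ge2$. Define
$$
\Lambda=\zeta+\kappa(G)\,(H-p_3+\chi/G).
\eqno(5.7)
$$
Then $|\Lambda-\zeta|\le Cb$, $|\partial\Lambda/\partial\p|\le C$ and, by Eqn. (4.12), $|\partial\Lambda/\partial\G|\le C\sigma$. For $G\ge2$, Eqns. (4.11) and (5.6) give
$$
\begin{aligned}
V\zeta&=\sigma(1-\zeta^2)+bGV_1p_3+bV_1(p_1-p_2p_3)+O(b\sigma),\\
V(H-p_3)&=G(V_0+bV_1)H-bGV_1p_3+V_2(H-p_3),\\
V(\chi/G)&=-F+O(b^2+b\sigma),
\end{aligned}
$$
with absolute constants in the error terms. Adding these and using Eqn. (4.8),
$$
V\Lambda\ge\sigma(1-\zeta^2)+\tfrac14b^2G(1-p_3^2)^2-C(b^2+b\sigma).
$$
Introduce the total alignment rate $A=\sigma+b^2G$. One has $2b\le G^{-1}+b^2G\le2A$ and, from Eqn. (5.6), $(1-p_3^2)^2\ge\frac12(1-\zeta^2)^2-C\sigma^2$. Therefore
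$$
V\Lambda\ge A\big[\tfrac18(1-\zeta^2)^2-Cb\big].
\eqno(5.8)
$$
The same bound holds for $G\le2$, where $\sigma>1/3$ and $V\Lambda=\sigma(1-\zeta^2)+O(b)$.

It remains to include the motion of the centre. The matrix $\partial\G/\partial\Y$ is the Hessian of $u_1$. At the maximum it is negative definite with trace $-1$, so its norm is at most $2$ in a fixed neighborhood of that point in $\Sigma$. Outside this neighborhood the norm is at most $K$, while $G\ge L/K$. In both cases $\sigma|\partial\G/\partial\Y|\le2A$ for large $L$. Hence, along solutions of Eqn. (4.3),
$$
\Lambda'\ge A\big[\tfrac18(1-\zeta^2)^2-C(b+\nu)\big],
\eqno(5.9)
$$
with $C$ independent of the duct.

Let $\Lambda_0$ be the value of $\zeta$ at $z=1/20$. If $b_0$ is small enough, $\Lambda'>0$ on the surface $\Lambda=\Lambda_0$, and
$$
\{z\le1/30\}\subset\{\Lambda>\Lambda_0\}\subset\{z<1/16\}.
$$
It follows that $z<1/16$ at all times after the transient.

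\vskip 5pt
{\it Approach to the centre.} From Eqn. (4.3), $D'=-\nu\,\h\cdot\p-\G\cdot{\bf r}_Y$. Since $\h\cdot\p_+=\sigma G^2/(1+\sigma^2)$,
$$
D'\le-\tfrac12\nu\sigma G^2+2\nu Gz+Gr .
\eqno(5.10)
$$
For $G\ge1$ one has $\sigma G>3/4$. With $z<1/16$ and $r\le\nu/20$, this gives
$$
D'\le-\nu G/5\qquad(G\ge1).
\eqno(5.11)
$$
In particular the particle cannot reach the level $u=\delta u_{\max}/2$, and it crosses the level $u=(1-\delta)u_{\max}$ only inwards. The motion therefore exists for all times, and the estimates above remain valid.

For $G\le1$, Eqn. (5.10), the bound $\sigma>1/3$ and Young's inequality give instead
$$
D'\le-\nu G^2/12+24\nu z^2+6r^2/\nu .
\eqno(5.12)
$$
The term in $z^2$ is controlled by Eqn. (4.11). For $G\le2$ and $z<1/16$, the function $z$ has an absolute Lipschitz constant in $\p$ and $\G$. The strain term in $V$ is at most $CbG$, and $|\G'|\le C\nu(G+z)+2r$ by Eqn. (4.12). Thus, for small $b_0$,
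$$
(z^2)'\le-2\sigma z^2+Cz\big[(b+\nu)(G+z)+r\big]\le-\tfrac12z^2+C(b+\nu)^2G^2+Cr^2 .
\eqno(5.13)
$$
Consider then
$$
W=D+50\nu\,(1-\kappa(G))\,z^2 .
$$
For $1\le G\le2$, the derivative of the second term is bounded above by $C\nu(b+\nu)$. Combining Eqns. (5.11--13), and reducing $b_0$ once more,
$$
W'\le
\begin{cases}
-\nu G/6,&G\ge1,\\
-\nu(G^2+z^2)/20+Cr^2/\nu,\quad&G\le1 .
\end{cases}
\eqno(5.14)
$$
In the first case $W\le KG^2$. In the second, $W\le K(G^2+z^2)$ and $r\le KL^{-2}$. Hence
$$
W'\le-K^{-1}\min(W,\sqrt W)+KL^{-4}.
\eqno(5.15)
$$
Initially $W\le KL^2$. Thus $W$ falls to $1$ within a time $KL$, and then decays exponentially, up to a term $KL^{-4}$. Since $|\Y|^2+|\p-\e|^2\le KW$, Eqn. (5.3) follows.

If the cross section has a centre of symmetry, Eqns. (4.6) and (4.12) give $r^2\le KL^{-4}(G^2+z^2)$ for $G\le1$. The remainder in Eqn. (5.14) is then absorbed by the negative term, and $KL^{-4}$ drops out of Eqn. (5.15). This completes the proof.

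\subhead{C. Unbounded quadratic flows}
Poiseuille flow is often modelled without walls, taking $u=u_{\max}-(a_1x_1^2+a_2x_2^2)/2$, with $x_{1,2}$ transverse coordinates, $a_i\ge0$ and $a_1+a_2=1$. In this case Eqn. (4.3) holds with $r=0$, and the exceptional set can be reduced to measure zero:

\vskip 5pt
{\it A particle of section III with $b=0$, $\epsilon>0$ and sufficiently small $\nu>0$ converges to the axis (or mid-plane) of any such flow, for almost every initial position and orientation.}
\vskip 5pt

In fact, if $|\Y(0)|\le Y_0$, then $G\le|\Y|\le Y_0+\nu\tau$, and
$$
\sigma\ge(1+Y_0+\nu\tau)^{-1}.
\eqno(5.16)
$$
Suppose that $z\le1$ at some time. Equation (5.9) holds with $\Lambda=\zeta$ and $A=\sigma$, and the integral of $\sigma$ diverges. Hence $z$ falls to $1/30$, and the last two steps of the previous proof give convergence.

Consider next the initial conditions with $|\Y(0)|\le Y_0$ for which $z>1$ at all times. Since $|\p_+-\p_-|\ge\sqrt3$, the density $(1-\p\cdot\p_+)^{-2}$ is bounded above and below in the region $z>1$. The divergence of Eqn. (4.3) is $-2\,\e\cdot\p$. By Eqns. (4.10) and (4.12), volumes weighted with this density grow at the rate $2\sigma+O(\nu\sigma)\ge\sigma$. If the set considered had positive volume, Eqn. (5.16) would make the volume of its image grow at least like $\tau^{1/\nu}$. This image lies in $|\Y|\le Y_0+\nu\tau$, whose volume is $O(\tau^2)$, which is a contradiction for $\nu<1/2$.

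\head{VI. Conclusions}
A rigid particle can be focused in Stokes flow by its shape alone. In the quasi-spherical theory of \cite{olla98}, the region of attraction of the axis occupies a fraction of the channel which vanishes with $R/L$. For the particles obtained here this fraction tends to one, and the result holds in three dimensions for every admissible duct. Neither the extreme shapes of \cite{bretherton62} nor the strong confinement of \cite{uspal13} are needed. Reversibility only requires that the attracting motions be accompanied by repelling ones, and these can be confined to a vanishing set of initial orientations.

The result is one of existence. The law of motion is explicit, but the coefficients of the shape have not been calculated, and no numerical estimate is given of the attainable $\beta$ or of the width $L_0$. The shape is tuned to obey Eqn. (3.1), and the tolerance to errors in it, which may shrink with $R/L$, has not been studied. Particles released very close to a wall are not covered. A quantitative design would require finding a body for which the variations in Eqn. (2.3) are well conditioned.

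\head{Appendix A. Construction of a regular body}
A regular $\Gamma$-symmetric body is obtained by placing two sets of small beads around the unit ball, and joining them to it with thin radial rods. The bead centres are taken off the mirror planes of $\Gamma$, in complete $\Gamma$-orbits, and on distinct rays from the origin.

\vskip 5pt
{\it Effect of small beads.} Add to a body $B$ beads of radius $a$, centred at fixed points $\y_l$ in the fluid. Let $\w=\bphi^B$, and let $\w^a$ be the corresponding flow past the enlarged body. The Green function of the exterior of $B$ is
$$
\cG(\x,\y)=\frac{T(\bxi)}{8\pi|\bxi|^3}+\text{terms analytic in }\x,\qquad
T(\bxi)=|\bxi|^2I+\bxi\bxi^T,\qquad\bxi=\x-\y .
$$
As $a\to0$,
$$
\w^a(\x)=\w(\x)-6\pi a\sum_l\cG(\x,\y_l)\w(\y_l)+O(a^{3/2})
\eqno({\rm A}1)
$$
on compact sets of fluid not containing the $\y_l$. On the beads, uniformly in $\n$,
$$
a\,\partial_n\w^a(\y_l+a\n)\to\tfrac32(I-\n\n^T)\w(\y_l).
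\eqno({\rm A}2)
$$
To verify these formulae, add to the explicit terms of Eqn. (A1) the dipoles
$$
-\tfrac14a^3|\bxi_l|^{-3}(I-3\hat\bxi_l\hat\bxi_l^T)\w(\y_l),\qquad\bxi_l=\x-\y_l,
$$
which complete Stokes' solution for each bead. The result is a Stokes flow with boundary values $O(a^3)$ on $\partial B$ and $O(a)$ on the beads, the latter together with their derivatives in $\bxi_l/a$. The flux through each component of the boundary is zero. By scaling, these values have a solenoidal extension with Dirichlet integral $O(a^3)$. By the minimum property, the difference from $\w^a$ obeys the same bound. Sobolev's inequality and interior regularity then give Eqn. (A1). In the variable $\bxi_l/a$, the difference has Dirichlet integral $O(a^2)$ and boundary values $O(a)$, and boundary regularity gives Eqn. (A2).

\vskip 5pt
{\it A two-point identity.} Let $\w_i=\bphi_i^{B_0}$ be the flows past the unit ball. They are linearly independent, since they differ from the $\bphi_i$ by decaying fields. For a symmetric matrix $c$, put
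$$
Q(\x,\y)=\sum_{ij}c_{ij}\,\w_i(\y)\w_j(\x)^T .
$$
It will be shown that $c=0$ if
$$
T(\x-\y)\,Q(\x,\y)+Q(\x,\y)^T\,T(\x-\y)=0
\eqno({\rm A}3)
$$
for all $\x$ and $\y$ in the fluid.

Exchanging $\x$ and $\y$ replaces $Q$ by $Q^T$. Adding the two equations gives $T(Q+Q^T)+(Q+Q^T)T=0$. As $T$ is positive definite for $\x\ne\y$, the matrix $Q$ is antisymmetric. Equation (A3) then says that $Q$ commutes with $\bxi\bxi^T$. Hence $Q\bxi=0$, and $Q\bv=g(\x,\y)\,\bxi\times\bv$ for all vectors $\bv$, with a scalar $g$.

The rows of $Q$ are solenoidal in $\x$, which gives $\bxi\times\nabla_xg=0$. Thus $g$ is constant on the part lying in the fluid of each sphere centred at $\y$. The spheres with radius between $|\y|-1$ and $|\y|+1$ meet $\partial B_0$, where $g=0$ by the no-slip condition. So $Q(\cdot,\y)$ vanishes on an open set, and by analyticity everywhere. Linear independence gives $c=0$.

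The matrices $c$ form a finite dimensional space, and Eqn. (A3) is continuous in $\y$. It is therefore enough to impose it, for all $\x$, at finitely many points $\y_l$, chosen one at a time so as to reduce the space of solutions. These can be taken off the mirror planes and off the rays already used. Together with their images under $\Gamma$, they are the centres of the first set of beads.

\vskip 5pt
{\it First set of beads.} For small $a$, the flows past the ball with these beads have the property that
$$
\sum_{ij}c_{ij}\,\w_i^a(\x)\w_j^a(\x)^T=0\ \ \text{throughout the fluid}\quad\Longrightarrow\quad c=0 .
\eqno({\rm A}4)
$$
Suppose, on the contrary, that the sum vanishes for a sequence $a\to0$, with symmetric matrices $c^a$ of unit norm tending to a limit $c$. From Eqn. (A1),
$$
\frac1{6\pi a}\sum_{ij}c^a_{ij}\,\w_i(\x)\w_j(\x)^T\to
\sum_l\big[\cG(\x,\y_l)Q(\x,\y_l)+Q(\x,\y_l)^T\cG(\x,\y_l)^T\big].
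$$
The left hand side lies in a fixed finite dimensional space of fields analytic in the whole exterior of $B_0$. The limit lies in the same space, so it extends analytically to each $\y_l$. Near such a point, therefore,
$$
TQ+Q^TT=|\bxi_l|^3Z(\bxi_l),
$$
with $Z$ analytic. The left hand side is analytic too. On a line through $\y_l$, with coordinate $s$, the product of $|s|^3$ and an analytic function is analytic only if it vanishes. Hence Eqn. (A3) holds at every $\y_l$, first for nearby $\x$ and then for all $\x$. This gives $c=0$, a contradiction.

Fix $a$ so small that Eqn. (A4) holds, and that the beads lie in narrow disjoint cones about their rays. Call $B_1$ the union of the ball and these beads.

\vskip 5pt
{\it Second set of beads.} Put $\Pi(\x)=\sum c_{ij}\,\bphi_i^{B_1}(\x)\bphi_j^{B_1}(\x)^T$. By Eqn. (A4) and analyticity, there are finitely many $\Gamma$-orbits of points $\y'_l$, outside the previous cones, such that $\Pi(\y'_l)=0$ for all $l$ implies $c=0$. Add beads of radius $a'$ at these points. By Eqn. (A2), the left hand side of Eqn. (2.4) on the $l$-th new bead, multiplied by $a'^2$, tends to
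$$
\tfrac94\big[{\rm tr}\,\Pi(\y'_l)-\n\cdot\Pi(\y'_l)\n\big].
$$
If this vanishes on the hemisphere facing away from the origin, the symmetric matrix $\Pi(\y'_l)$ equals its trace times the identity, and is therefore zero. The limiting linear map from $c$ to functions on these hemispheres is thus injective, and the same is true for small $a'$. Fix such an $a'$, again with disjoint cones, and call the resulting union $B_2$.

\vskip 5pt
{\it Connecting rods.} Join each bead to the unit ball by a radial rod, with smoothly rounded axisymmetric junctions, lying within a distance $d$ of its ray. Call the resulting body $B_d$. It remains to check that the stresses on the outer hemispheres converge to those for $B_2$ as $d\to0$.

Since $B_2\subset B_d$, Eqn. (2.1) shows that $\cR_{B_d}(\bphi,\bphi)-\cR_{B_2}(\bphi,\bphi)$ is the Dirichlet integral of $\bphi^{B_d}-\bphi^{B_2}$. To bound it, approximate the minimizer for $B_2$, in the Dirichlet norm, by a smooth solenoidal field $\bv$ equal to $\bphi$ in a neighborhood of $B_2$ (see \cite{galdi}, chapter III). Near one rod, take $x_3$ along its axis, write $\bphi-\bv=\w_\perp+w_3\e_3$, and set
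$$
{\bf A}(\x)=\int_0^1(\w_\perp+s\,w_3\e_3)(s\x_\perp,x_3)\times\x_\perp\,\dd s .
$$
This is Poincar\'e's homotopy formula, so $\nabla\times{\bf A}=\bphi-\bv$. Moreover ${\bf A}=O(|\x_\perp|)$, and ${\bf A}$ vanishes near both ends of the rod.

Let $\theta$ be a fixed smooth function of $\ln|\x_\perp|/\ln d$, equal to $1$ for $|\x_\perp|\le d$ and to $0$ for $|\x_\perp|\ge\sqrt d$. Adding $\nabla\times(\theta{\bf A})$ to $\bv$ along each rod gives a solenoidal field equal to $\bphi$ in $B_d$. The gradient of this correction is $O(1)$ for $|\x_\perp|\le d$, and $O(1+|\x_\perp|^{-1}|\ln d|^{-1})$ for $d\le|\x_\perp|\le\sqrt d$. Its Dirichlet integral is therefore $O(1/|\ln d|)$. The minimum property now gives $\cR_{B_d}\to\cR_{B_2}$. The flows converge in the Dirichlet norm and, by boundary regularity, their normal derivatives converge uniformly on the outer hemispheres.

For small $d$, Eqn. (2.4) on $\partial B_d$ thus implies $c=0$, and $B_d$ is regular. Each rod with its bead can be retracted smoothly into the ball within its own cone, with the same retraction used along each $\Gamma$-orbit. Hence $B_d=\Theta_1(B_0)$ with $\Theta_1\in{\cal E}$, as required in section III.

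\head{Appendix B. Wall contributions to the particle motion}
The Green function of the duct with $L=1$, with no-slip walls and no disturbance at infinity, is the sum of a Stokeslet and an image $\cG^I(\x,\x')$. The image is a Stokes flow in $\x$, and is smooth in both arguments at interior points. For general $L$ it is $L^{-1}\cG^I(\x/L,\x'/L)$. In the region $u\ge\delta u_{\max}/2$, the particle is at a distance at least $L/K$ from the walls. Near the particle, the derivatives of order $j$ of the image are therefore bounded by $KL^{-1-j}$.

Work in the frame of the particle, with Stokes flows in a fixed ball containing it, and with the supremum norm. In unbounded fluid, the free particle responds to an incident flow $\bphi$ with a rigid motion $\cM\bphi$, and with a force density $\cF\bphi$ on its surface, of zero total force and torque. Both maps are linear and bounded. A uniform flow produces neither a force density nor a rotation.

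In the duct, the incident flow is the sum of the Poiseuille flow $\bphi_0$ and of the image of this density:
$$
\bphi=\bphi_0+{\cal I}\cF\bphi,
\eqno({\rm B}1)
$$
where ${\cal I}$ denotes integration against the image. Since the total force vanishes, the value of the kernel at $\x'=0$ can be subtracted. Hence ${\cal I}\cF$ has norm at most $KL^{-2}$, and $\nabla{\cal I}\cF$ has norm at most $KL^{-3}$. For large $L$, Eqn. (B1) is solved by a convergent series of reflections, which gives the exact flow. Apart from a constant, $\bphi_0$ is bounded by $K(1+G)$, so that
$$
|\bphi-\bphi_0|\le K(1+G)L^{-2},\qquad|\nabla(\bphi-\bphi_0)|\le K(1+G)L^{-3}\le KL^{-2}.
\eqno({\rm B}2)
$$
The cubic Taylor polynomial of $\bphi_0$ at the particle centre belongs to $\cP$, and Eqn. (3.1) is exact for it. By Eqn. (4.1), the Taylor remainder is a Stokes flow bounded by $KL^{-2}$. The total corrections to Eqn. (3.1) are thus at most $K(1+G)L^{-2}$ for ${\bf U}$, and $KL^{-2}$ for ${\bf\Omega}$. This proves Eqn. (4.5).

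When $\Y$ is bounded, the same argument applies after one differentiation with respect to the position or the orientation of the particle. Indeed, the derivatives of ${\cal I}\cF$ and of the Taylor remainder are still $O(L^{-2})$, and those of $\bphi_0$ are bounded. Hence ${\bf r}_Y$ and ${\bf r}_p$ have Lipschitz constants at most $KL^{-2}$ there.

Suppose finally that $\Sigma$ has a centre of symmetry. For $\Y=0$ and $\p=\e$, the duct, the flow and the particle are all invariant under the half turn about $\e$, whatever the angle of the particle about its axis. Both ${\bf U}$ and ${\bf\Omega}$ are then parallel to $\e$, so that ${\bf r}_Y={\bf r}_p=0$. Together with the Lipschitz bound and $|\Y|\le KG$, this proves Eqn. (4.6).

\end{document}
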